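\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{observation}{Observation}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title[A Bounded Signature Cocycle]{A Bounded Signature Cocycle on the Ptolemy Groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The signature of surface bundles defines Meyer's class in the second cohomology of the mapping class group. We give a closed combinatorial formula for this class on the Ptolemy groupoid. Given three marked trivalent fatgraphs, each of their vertices receives one of the weights $0,1,4,5$ according to the cyclic order of nine points on a circle. One sixth of the total weight is a bounded integral cocycle which represents eighteen times Meyer's class. The formula uses neither homology nor a choice of paths between the fatgraphs.

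The proof computes the variation of the total weight under a Whitehead move. It follows that a signed count of Whitehead moves is a quasimorphism on a central extension of the mapping class group. This extends the Rademacher function of the modular group to every genus. On a pseudo-Anosov map whose singularities are punctures, its value is the difference between the numbers of edges of the two colours in the veering triangulation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be an oriented surface of genus $g$ with one boundary component or with finitely many punctures, and let $MC(\Sigma)$ be its mapping class group. Every mapping class is represented by a sequence of Whitehead moves on marked trivalent fatgraphs, that is, by a morphism of the Ptolemy groupoid. Andersen, Bene and Penner \cite{abp} extended the Nielsen, Magnus and symplectic representations to this groupoid. They suggested that Meyer's signature cocycle \cite{meyer} should also have an extension governed by a few combinatorial cases.

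In genus one there is a classical picture of what to expect \cite{atiyah,bg}. A sequence of Whitehead moves is a path in the tree dual to the Farey tessellation, and the Rademacher function counts its right turns minus its left turns. This count is additive up to a bounded error, and the error is a cocycle determined by a cyclic order. For $g\geq 3$, Meyer's class has infinite order, and its usual bounded representatives are signatures of quadratic forms built from the first homology of $\Sigma$; see \cite{kuno} for a survey.

In this paper we extend the combinatorial picture to every genus. The trivalent vertices of any two marked fatgraphs are in canonical bijection (see Section \ref{sec:mates}). For three fatgraphs $G_0,G_1,G_2$, comparing a vertex with its two partners gives it between zero and three \emph{inversions}. Let $n_j$ be the number of vertices with $j$ inversions, and put
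\[
m(G_0,G_1,G_2)=\frac{n_1+4n_2+5n_3}{6}.
\]
We prove that $m$ is an integral cocycle (in Theorem \ref{thm:cocycle}). We also prove that its value on the base of a bundle with bordered fibre is $-18$ times the signature of the bundle (in Theorem \ref{thm:signature}). Boundedness is visible from the formula. In the bordered case $m/18$ takes its values in an interval of length less than $5g/9$, whereas the Maslov index of three Lagrangians ranges over an interval of length $2g$.

The main step is Theorem \ref{thm:variation}. Relative to a reference fatgraph, every Whitehead move has a sign. When one argument of $m$ undergoes a Whitehead move, $m$ changes by half the difference of the signs relative to the other two. Consequently the sum of the signs along a path is additive up to the error $2m$. This gives a Rademacher function in every genus, namely a homogeneous quasimorphism on a central extension of $MC(\Sigma)$ with defect at most five times the number of trivalent vertices. We evaluate it on Agol's periodic sequences of Whitehead moves (in Theorem \ref{thm:rademacher}), and we deduce an inequality of Milnor--Wood type for the colours of veering triangulations (in Corollary \ref{cor:mw}).

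Several ingredients are known. That the signed number of pentagon relations represents twelve times the Weil--Petersson class $\kappa_1$ goes back to Penner \cite{penner93} and Arbarello--Cornalba \cite{ac}. It reappears as the central extension of quantum Teichm\"uller theory \cite{fk,xu}. Other fatgraph cocycles for this class are due to Igusa \cite{igusa} and Morita--Penner \cite{mp}. To evaluate any of these on three distant fatgraphs one must first choose paths or a filling between them, and the resulting sum has no evident bound. Our signs are the tropical signs of cluster theory, or Keller's green and red mutations \cite{keller}. Their sum around a closed path occurs in Nakanishi's dilogarithm identities \cite{nakanishi}, and their stabilization under iteration is studied in \cite{ik}. In particular, our formula for closed paths is a short step from earlier work. What is new, to our knowledge, is the closed formula for $m$, its variation, and the quasimorphism which results.

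Two limitations should be stated. The cocycle $m$ represents a multiple of Meyer's class, but it is not a multiple of Meyer's cocycle, so it does not by itself give the signature when the base has boundary. Also, the construction needs at least one marked point on the fibre.

\section{Marked Fatgraphs and Mates}\label{sec:mates}

We treat two cases together. In the \emph{bordered case}, $\Sigma=\Sigma_{g,1}$ has genus $g\geq1$ and one boundary component with a basepoint $p$, and fatgraphs have a tail as in \cite{abp}. In the \emph{punctured case}, $\Sigma$ has $r\geq1$ punctures and negative Euler characteristic. Write $\pi=\pi_1(\Sigma)$.

A \emph{fatgraph} will always be marked, and trivalent apart from the end of the tail. It is dual to a triangulation of $\Sigma$ with vertices at $p$ or at the punctures. The number of triangles is
\[
F=4g-1\qquad\text{or}\qquad F=4g-4+2r,
\]
respectively. A Whitehead move exchanges the diagonals of a quadrilateral formed by two distinct triangles. A \emph{path} is a finite sequence of Whitehead moves, and any two fatgraphs are joined by a path \cite{hatcher}.

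Compactify the universal cover of $\Sigma$ to a disk, using a hyperbolic metric with geodesic boundary or with cusps. Let $V$ be the subset of the boundary circle consisting of the lifts of $p$ or of the cusps. Lifts of mapping classes preserve $V$ and its counterclockwise cyclic order. The triangulation dual to a fatgraph $G$ lifts to a triangulation with vertex set $V$. We call its triangles and edges the \emph{triangles} and \emph{sides} of $G$. No two sides of $G$ cross, and the dual tree is the universal cover $\widetilde G$.

In order to compare fatgraphs, replace each $v\in V$ by three consecutive points $v^0,v^1,v^2$, in counterclockwise order. We call $i$ the \emph{level} of $v^i$. To \emph{draw $G$ at level $i$} is to use the points $v^i$ as the vertices of its triangles. Let $(a,b)$ denote the open arc running counterclockwise from $a$ to $b$. Points of an arc are always ordered counterclockwise. Two triples of different levels \emph{alternate} if each of the three arcs cut out by one triple contains exactly one point of the other. This relation is symmetric.

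\begin{lemma}\label{lem:mate}
Let $R$ be a fatgraph drawn at level $j$, and let $i\neq j$.
\begin{enumerate}
\item Any three distinct points of level $i$ alternate with exactly one triangle of $R$.
\item Let $a,b,c,d$ be distinct points of level $i$ in cyclic order. Either a side of $R$ separates $\{a,b\}$ from $\{c,d\}$, or a side of $R$ separates $\{b,c\}$ from $\{d,a\}$, but not both. In the second case, one triangle of $R$ has vertices in $(a,b)$, $(b,c)$, $(c,d)$, and another has vertices in $(c,d)$, $(d,a)$, $(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ have level $i$. Each side of $R$ cuts the circle into two arcs, and we orient the dual edge of $\widetilde R$ towards the arc containing $x$. Every trivalent vertex then has exactly one outgoing edge. Hence all edges point towards a single end or univalent vertex $\xi(x)$ of the tree.

If $x\neq y$ have level $i$, then both $(x,y)$ and $(y,x)$ contain points of level $j$. The sides of $R$ form a connected graph, so some side separates $x$ from $y$. Thus $\xi(x)\neq\xi(y)$.

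A triangle alternates with $x,y,z$ precisely when its dual vertex is the centre of the tripod spanned by $\xi(x),\xi(y),\xi(z)$. This proves (1).

Four such points span a subtree with two branch vertices, which splits them into two pairs in a unique way. A side cannot separate $\{a,c\}$ from $\{b,d\}$, so the splitting is one of the two stated. The two triangles in (2) are dual to the branch vertices.
\end{proof}

\begin{definition}
If two fatgraphs are drawn at different levels, a triangle of one and a triangle of the other are \emph{mates} if they alternate.
\end{definition}

By Lemma \ref{lem:mate}, taking mates is a $\pi$-equivariant bijection between the triangles of the two fatgraphs.

\begin{definition}\label{def:sign}
Let $W$ be a Whitehead move. Lift its quadrilateral, and label the vertices $a,b,c,d$ counterclockwise so that $W$ replaces the diagonal $ac$ by $bd$. Place these points at level $0$, and draw a fatgraph $R$ at level $1$ or $2$. The \emph{sign of $W$ relative to $R$} is
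\[
\eps_R(W)=\begin{cases}
+1,&\text{if a side of $R$ separates $\{a,b\}$ from $\{c,d\}$;}\\
-1,&\text{if a side of $R$ separates $\{b,c\}$ from $\{d,a\}$.}
\end{cases}
\]
\end{definition}

The sign does not depend on the lift, on the labelling, or on which of the two levels is used for $R$. Moreover $\eps_R(W^{-1})=-\eps_R(W)$.

\section{The Inversion Count}

\begin{definition}
Let $G_0,G_1,G_2$ be fatgraphs, with $G_i$ drawn at level $i$ and indices read modulo $3$. Let $t$ be a triangle of $G_i$. Each of the three arcs cut out by $t$ contains one vertex of its mate in $G_{i+1}$ and one vertex of its mate in $G_{i+2}$. The arc is an \emph{inversion} if the vertex from $G_{i+2}$ comes first. Let $\nu(t)$ be the number of inversions of $t$, and set
\[
w(0)=0,\qquad w(1)=1,\qquad w(2)=4,\qquad w(3)=5.
\]
Define
\[
m(G_0,G_1,G_2)=\frac16\sum_t w(\nu(t)),
\]
where $t$ runs over the $3F$ triangles of $G_0,G_1,G_2$ modulo $\pi$.
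\end{definition}

The function $m$ is invariant under the diagonal action of $MC(\Sigma)$, and $0\leq m\leq 5F/2$.

\begin{lemma}\label{lem:degenerate}
For all fatgraphs $A$ and $B$, we have
\[
m(A,A,B)=m(A,B,B)=0.
\]
\end{lemma}

\begin{proof}
Consider $(A,A,B)$. The copies $t^0,t^1$ of a triangle of $A$ are mates, and each vertex of $t^1$ immediately follows the corresponding vertex of $t^0$. In each arc of $t^0$ the point of $t^1$ is therefore first, and in each arc of $t^1$ the point of $t^0$ is last. The two mates of a triangle of $B$ are copies $t^0,t^1$ of a single triangle, and they occur in this order in each arc. So there are no inversions. The argument for $(A,B,B)$ is the same.
\end{proof}

\begin{theorem}\label{thm:variation}
For any Whitehead move $W\colon A\to A'$ and any fatgraphs $B$ and $C$,
\[
m(A',B,C)-m(A,B,C)=\frac{\eps_C(W)-\eps_B(W)}2 .
\]
\end{theorem}

The proof occupies the rest of this section.

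\subsection{The triangles affected by a move}

Only the triangles in the lifts of the quadrilateral of $W$, and their mates, can contribute to the difference. The group $\pi$ permutes these lifts freely and transitively, so we work with one of them. Label it as in Definition \ref{def:sign}, and put
\[
I_1=(a,b),\quad I_2=(b,c),\quad I_3=(c,d),\quad I_4=(d,a),
\]
\[
T_1=abc,\quad T_2=bcd,\quad T_3=cda,\quad T_4=dab,
\]
with indices modulo $4$. The move replaces $T_1,T_3$ by $T_2,T_4$. Two of the arcs of $T_k$ are $I_k$ and $I_{k+1}$, and we call the third its \emph{long arc}.

Say that a triangle of $B$ or $C$ has \emph{type $k$} if it has one vertex in each of $I_{k-1},I_k,I_{k+1}$. Such a triangle is the mate of both $T_{k-1}$ and $T_k$. By Lemma \ref{lem:mate}, a fatgraph relative to which $W$ has sign $-1$ has exactly one triangle of each even type and none of odd type. For sign $+1$ the parities are reversed.

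Let $t$ be a triangle of type $k$ in $B$ or $C$, with vertices $t_-\in I_{k-1}$, $t_0\in I_k$, $t_+\in I_{k+1}$. Let $t^*$ be its mate in the other of these two fatgraphs, with vertices
\[
x\in(t_-,t_0),\qquad y\in(t_0,t_+),\qquad z\in(t_+,t_-).
\]
Let $\mu$ be the number of arcs of $t$ in which the vertex of level $0$ precedes the vertex of $t^*$. Then $\nu(t)=\mu$ if $t$ belongs to $B$, and $\nu(t)=3-\mu$ if $t$ belongs to $C$.

Under $W$, the level $0$ mate of $t$ keeps its two vertices at the ends of $I_k$. The corresponding two arcs contribute $[x\in I_k]+[y\in I_{k+1}]$ to $\mu$, where brackets denote $1$ for a true statement and $0$ for a false one. The third vertex jumps from one end of $I_{k+2}$ to the other, backwards if $k$ is even and forwards if $k$ is odd. So $\mu$ changes only if $z\in I_{k+2}$. Since $w(3-\mu)=5-w(\mu)$, we obtain the following complete list of the ways in which the weight of $t$ can change.
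\[
\begin{array}{c|c|c|c|c}
&\text{arcs containing }x,y,z&\text{type of }t^*&\mu&|\Delta w|\\ \hline
\text{(i)}&I_{k-1},\ I_k,\ I_{k+2}&k-1&0\leftrightarrow1&1\\
\text{(ii)}&I_{k},\ I_{k+1},\ I_{k+2}&k+1&2\leftrightarrow3&1\\
\text{(iii)}&I_{k-1},\ I_{k+1},\ I_{k+2}&k+2&1\leftrightarrow2&3\\
\text{(iv)}&I_{k},\ I_k,\ I_{k+2}&\text{none}&1\leftrightarrow2&3
\end{array}
\]
The weight increases if $t$ belongs to $B$ and $k$ is even, or if $t$ belongs to $C$ and $k$ is odd. Otherwise it decreases.

\subsection{The two essential cases}

Replacing $W$ by $W^{-1}$ changes the sign of both sides of the asserted equation. We may therefore assume that $\eps_B(W)=-1$.

\medskip
\noindent\emph{Case 1: $\eps_C(W)=-1$.} The triangles $T_1$ and $T_2$ have the same two mates, both of type $2$. In each case the inversions are found by comparing the vertices of these mates in $I_1,I_2,I_3$. Hence $\nu(T_1)=\nu(T_2)$, and likewise $\nu(T_3)=\nu(T_4)$.

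Rows (i) and (ii) do not occur, since there are no triangles of odd type. Row (iv) does not occur either. It would give a side from $I_2$ to $I_4$, whereas both $B$ and $C$ have a side from $I_1$ to $I_3$. Row (iii) holds for $t$ exactly when it holds for $t^*$. In that event the weight of the triangle of $B$ rises by $3$, and that of the triangle of $C$ falls by $3$. So $m$ is unchanged, as required.

\medskip
\noindent\emph{Case 2: $\eps_C(W)=+1$.} There is now one triangle $u_k$ of each type $k$. It belongs to $B$ for even $k$ and to $C$ for odd $k$, and the mates of $T_k$ are $u_k$ and $u_{k+1}$. Row (iii) does not occur.

On the long arc of $T_k$, the vertex of $u_{k+1}$ lies in $I_{k+2}$ and that of $u_k$ lies in $I_{k+3}$. This arc is therefore an inversion exactly when $k$ is even. Each $I_k$ is an arc of one old triangle and of one new triangle. Let $\alpha_k\in\{0,1\}$ record whether it is an inversion of the old one, and let $\beta_k$ record the same for the new one. Then
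\begin{equation}\label{eq:nu}
\nu(T_1)+\nu(T_3)=\sum_k\alpha_k,\qquad \nu(T_2)+\nu(T_4)=2+\sum_k\beta_k .
\end{equation}
Also $\nu\leq2$ for the old triangles and $\nu\geq1$ for the new ones.

Rows (i) and (ii) occur when $u_k$ and $u_{k+1}$ are mates for some $k$, and then each of their weights rises by $1$. These two triangles alternate precisely when they come in the same order in all three arcs of $T_k$. This means $\nu(T_k)=0$ if $k$ is odd, and $\nu(T_k)=3$ if $k$ is even.

To treat row (iv), let $q,s,q'$ be the vertices in $I_k$ of $u_{k-1},u_k,u_{k+1}$, respectively. Since $u_{k-1}$ and $u_{k+1}$ do not cross, we have $q\leq q'$. We claim that row (iv) holds for $u_k$ if and only if $q<s<q'$.

Suppose that row (iv) holds, so that $x<s<y$ in $I_k$ and $z\in I_{k+2}$. The side $xz$ cannot cross the side of $u_{k-1}$ from $I_{k-1}$ to $q$. Hence $q\leq x$, and similarly $y\leq q'$.

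Suppose conversely that $q<s<q'$. Consider the side of $u_{k-1}$ from $q$ to $I_{k+2}$. The triangle $u_k^*$ does not cross it, and its vertex $y$ is separated by it from $I_{k-1}$. Likewise $u_k^*$ does not cross the side of $u_{k+1}$ from $q'$ to $I_{k+2}$, and its vertex $x$ is separated by this side from $I_{k+1}$. So $u_k^*$ lies between these two sides, and its vertices belong to $[q,q']\cup I_{k+2}$. This forces row (iv) and proves the claim.

If $q<s<q'$, the old triangle compares $q$ with $s$ when $k$ is even, and $s$ with $q'$ when $k$ is odd. Either way the vertex of $C$ comes first, while for the new triangle the vertex of $B$ comes first. So $\alpha_k=1$ and $\beta_k=0$. If $s$ is not between $q$ and $q'$, then $\alpha_k=\beta_k$. The total contribution of row (iv) is therefore $3\sum_k(\alpha_k-\beta_k)$.

Writing $\nu_k=\nu(T_k)$, we find that $6m$ changes by
\[
\sum_{k=2,4}\bigl(w(\nu_k)+2[\nu_k=3]\bigr)-\sum_{k=1,3}\bigl(w(\nu_k)-2[\nu_k=0]\bigr)+3\sum_k(\alpha_k-\beta_k).
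\]
The weights were chosen so that
\[
\begin{array}{ll}
w(\nu)+2[\nu=3]=3\nu-2,&\text{ for }\nu=1,2,3,\\
w(\nu)-2[\nu=0]=3\nu-2,&\text{ for }\nu=0,1,2.
\end{array}
\]
By \eqref{eq:nu}, the change in $6m$ is
\[
3\Bigl(2+\sum_k\beta_k\Bigr)-3\sum_k\alpha_k+3\sum_k(\alpha_k-\beta_k)=6.
\]
Thus $m$ rises by $1$. This completes the proof of Theorem \ref{thm:variation}.\qed

\section{Counting Whitehead Moves}

For a path $\gamma=W_1\cdots W_n$ and a fatgraph $R$, put
\[
S_R(\gamma)=\sum_{i=1}^n\eps_R(W_i).
\]
Define $\Psi(\gamma)$ to be $S_R(\gamma)$ with $R$ the final fatgraph of $\gamma$. The function $\Psi$ is invariant under $MC(\Sigma)$.

\begin{theorem}\label{thm:cocycle}
For any paths $\gamma\colon G_0\to G_1$ and $\gamma'\colon G_1\to G_2$,
\begin{equation}\label{eq:reciprocity}
\Psi(\gamma)+\Psi(\gamma')-\Psi(\gamma\gamma')=2\,m(G_0,G_1,G_2).
\end{equation}
The function $m$ is an $MC(\Sigma)$-invariant normalized $2$-cocycle on the Ptolemy groupoid, and its values are integers between $0$ and $5F/2$.
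\end{theorem}

\begin{proof}
Sum Theorem \ref{thm:variation} along $\gamma$ with $B=G_1$ and $C=G_2$. Since $m(G_1,G_1,G_2)=0$, this gives
\[
2\,m(G_0,G_1,G_2)=S_{G_1}(\gamma)-S_{G_2}(\gamma).
\]
The right side is even, and it equals the left side of \eqref{eq:reciprocity}. Now join four fatgraphs by three consecutive paths, and expand $\Psi$ of their composition in the two possible ways. We get
\[
m(G_0,G_1,G_2)+m(G_0,G_2,G_3)=m(G_1,G_2,G_3)+m(G_0,G_1,G_3),
\]
which is the cocycle identity. Normalization is Lemma \ref{lem:degenerate}.
\end{proof}

\begin{observation}\label{obs:lengths}
In the bordered case the signs can be read from the $\pi_1$-markings of \cite{abp}. Each $\xi(a)$ is then a univalent vertex of $\widetilde R$. For a side $ab$, let $|ab|$ be the distance from $\xi(a)$ to $\xi(b)$. This is the length of the reduced loop in $R$ which represents the marking of the dual edge, after the basepoint is slid backwards along the boundary to the tail. The four-point condition for a tree gives
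\[
\eps_R(W)=\operatorname{sgn}\bigl(|bc|+|da|-|ab|-|cd|\bigr),
\]
\[
|bd|=\max\bigl(|ab|+|cd|,\ |bc|+|da|\bigr)-|ac|.
\]
So $S_R(\gamma)$ is computed by storing one integer on each edge and performing a fixed number of arithmetic operations for each move.
\end{observation}

\section{The Signature}

Let $C_*(V)$ be the complex of alternating rational chains of the full simplex on $V$, and let $C_*(V)_\pi$ be its coinvariants. For a fatgraph $G$, let $[G]\in C_2(V)_\pi$ be the sum of its $F$ triangles, oriented counterclockwise. For a Whitehead move $W\colon G\to G'$, put $z(W)=[a,b,c,d]$. Then $\partial z(W)=[G']-[G]$. Extend $z$ additively to paths.

On any cyclically ordered set, let $o$ and $P$ be the alternating cochains of degrees $2$ and $4$ which take the value $1$ on distinct points in cyclic order. The cochain $o$ is a cocycle. For five points in cyclic order,
\[
\Alt(o\cup o)=\tfrac13\,(o_{012}\,o_{034}-o_{013}\,o_{024}+o_{014}\,o_{023})=\tfrac13 ,
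\]
because the five choices of the shared vertex contribute equally. Hence
\begin{equation}\label{eq:square}
P=12\,\Alt\bigl(\tfrac o2\cup\tfrac o2\bigr).
\end{equation}

\begin{lemma}\label{lem:closed}
The homology of $C_*(V)_\pi$ vanishes in degrees greater than $2$. If $\gamma$ is a closed path and $z(\gamma)=\partial\omega$, then $S_R(\gamma)=P(\omega)$ for every fatgraph $R$.
\end{lemma}

\begin{proof}
The lifted triangulation of a fatgraph is a contractible $2$-dimensional subcomplex of the simplex on $V$, and it contains every vertex. The group $\pi$ acts freely on the simplices of positive dimension. The relative chain complex is thus an acyclic complex of free $\bQ[\pi]$-modules, and its coinvariants are acyclic. This proves the first statement.

The rule of Definition \ref{def:sign} makes sense for any four points in cyclic order, and it changes sign under a cyclic shift. It therefore defines a $\pi$-invariant alternating $3$-cochain $\eps_R$. Given five points in cyclic order, we may rotate the labels so that the subtree of $\widetilde R$ which they span splits off the pairs $\{x_0,x_1\}$ and $\{x_2,x_3\}$. Omitting $x_0,\dots,x_4$ in turn gives the values $-1,-1,1,1,1$, whose alternating sum is $1$. So $\delta\eps_R=P$, and $S_R(\gamma)=\eps_R(\partial\omega)=P(\omega)$.
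\end{proof}

We write $S(\gamma)$ for this common value on a closed path.

Let $E\to Y$ be a smooth oriented bundle of closed genus $g$ surfaces over a closed oriented surface of positive genus. In the punctured case, assume that $E$ has disjoint sections $D_1,\dots,D_r$. In the bordered case, assume that $E$ is obtained by capping a $\Sigma_{g,1}$-bundle with trivialized boundary. The centres of the caps then form a section $D_1$ with $D_1^2=0$. In both cases we can speak of fatgraphs in the fibres.

\begin{theorem}\label{thm:signature}
Choose a cell decomposition of $Y$, a fatgraph over each vertex, and a path over each edge joining the fatgraphs at its ends. For each $2$-cell $\sigma$, trivialize the bundle over $\sigma$, and let $\gamma_\sigma$ be the closed path obtained by following its positively oriented boundary. Then
\begin{equation}\label{eq:count}
\sum_\sigma S(\gamma_\sigma)=36\Sign(E)-12\sum_iD_i^2 .
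\end{equation}
If the decomposition is a triangulation with ordered vertices, then
\begin{equation}\label{eq:class}
\sum_\sigma\pm\, m(G^\sigma_0,G^\sigma_1,G^\sigma_2)=-18\Sign(E)+6\sum_iD_i^2 .
\end{equation}
Here the $G^\sigma_j$ are the fatgraphs over the vertices of $\sigma$, and the sign compares the ordering of these vertices with the orientation of $Y$.
\end{theorem}

\begin{proof}
For an ordered triangle with paths $\gamma_{01},\gamma_{12},\gamma_{02}$, equation \eqref{eq:reciprocity} gives
\[
S(\gamma_{01}\gamma_{12}\gamma_{02}^{-1})=\Psi(\gamma_{01})+\Psi(\gamma_{12})-\Psi(\gamma_{02})-2m(G_0,G_1,G_2).
\]
The terms involving $\Psi$ cancel in the sum over $Y$. So it suffices to prove \eqref{eq:count}.

Let $E^\circ$ be the complement of the sections, and let $\Lambda=\pi_1(E^\circ)$. This is an extension of $\pi_1(Y)$ by $\pi$. It acts on the circle and preserves $V$. Assign $[G]$ to each vertex of $\widetilde Y$, and $z(\gamma)$ to each edge. To each $2$-cell assign, equivariantly, a chain $\omega_\sigma$ as in Lemma \ref{lem:closed}. The sum of the $\omega_\sigma$ over the cells of $Y$ is a cycle $\omega\in C_4(V)_\Lambda$, and the left side of \eqref{eq:count} is $P(\omega)$.

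We first reduce to the case in which $V$ is the set of cusps. In the bordered case, send each point of $V$ to the forward endpoint of the boundary line containing it. This map and the inclusion are two $\Lambda$-equivariant maps from $V$ to the circle. They induce equivariantly homotopic chain maps, so they give the same value of the cocycle $P$ on $\omega$. As a cyclically ordered $\Lambda$-set, the image is the set of cusps of the once-punctured fibre, and $[G]$ maps to a fundamental cycle of the closed fibre. This is the only property of $[G]$ used below.

Triangulate $E$ so that the sections and the preimages of the skeleta of $Y$ are subcomplexes, and subdivide barycentrically twice. Complete the universal cover of $E^\circ$ along the sections to obtain a simplicial complex $\widetilde E$ with $\widetilde E/\Lambda=E$. Choose an equivariant map from its vertices to $V$ which sends each lifted section to the corresponding cusp. It induces a chain map $f\colon C_*(E)\to C_*(V)_\Lambda$.

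We claim that $f[E]$ is homologous to $\omega$. Assign to each cell of $\widetilde Y$ the image of the part of the bundle lying over it. This gives a second $\pi_1(Y)$-equivariant chain map $C_*(\widetilde Y)\to C_{*+2}(V)_\pi$. All $\pi$-equivariant maps from the completed cover of the fibre to the simplex on $V$ which fix the cusps are equivariantly homotopic. So the two chain maps take homologous values on each vertex. The source is free, and the target has no homology in degrees $3$ and $4$. The two maps are therefore equivariantly chain homotopic, which proves the claim.

Let $u\in H^2(E;\bQ)$ be the class of $f^*(o/2)$. By \eqref{eq:square}, $P(\omega)=12\,u^2$. By construction $u\cdot D_i=0$. Up to sign, $o/2$ represents the Euler class of an action on the circle \cite[Chapter 10]{frigerio}. Fibrewise hyperbolic metrics identify the bundle of circles at infinity over $E^\circ$ with the vertical unit tangent bundle, cf.\ \cite{morita}. Thus, after possibly changing the sign of $u$, its restriction to $E^\circ$ agrees with the Euler class $K$ of the vertical cotangent bundle. By the Gysin sequence,
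\[
u=K+\sum_ic_iD_i
\]
for some $c_i\in\bQ$. Since $K\cdot D_i=-D_i^2$, the equation $u\cdot D_i=0$ gives $c_iD_i^2=D_i^2$. Finally $K^2=p_1(E)=3\Sign(E)$ by the signature theorem. Hence
\[
u^2=u\cdot K=3\Sign(E)-\sum_iD_i^2,
\]
and \eqref{eq:count} follows.
\end{proof}

Meyer's class takes the value $-\Sign(E)$ on $Y$, with the convention of \cite{meyer}. So in the bordered case, for any fatgraph $G$, the cocycle
\[
(\varphi,\psi)\mapsto m(G,\varphi G,\varphi\psi G)
\]
represents $18$ times Meyer's class in $H^2(MC(\Sigma_{g,1});\bQ)$. Taking a single $2$-cell in \eqref{eq:count} shows that the signature is $1/36$ of the signed number of Whitehead moves in the monodromy relation. This number is computed by Observation \ref{obs:lengths}.

\section{The Rademacher Function}

Fix a fatgraph $G$. Let $\widetilde{MC}(\Sigma)$ be the set $MC(\Sigma)\times\bZ$ with the product
\[
(\varphi,k)(\psi,l)=\bigl(\varphi\psi,\ k+l-2m(G,\varphi G,\varphi\psi G)\bigr).
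\]
By Theorem \ref{thm:cocycle} this is a central extension of $MC(\Sigma)$. A path $\gamma\colon G\to\varphi G$ determines the element $(\varphi,\Psi(\gamma))$. By \eqref{eq:reciprocity}, the product of the elements determined by $\gamma$ and $\gamma'$ is determined by $\gamma\cdot\varphi(\gamma')$. Write $(\varphi,k)^n=(\varphi^n,k_n)$, and define the \emph{Rademacher function}
\[
\Rad(\varphi,k)=\lim_{n\to\infty}\frac{k_n}{n}.
\]

We recall the veering triangulation of Agol \cite{agol} in the form given by Gu\'eritaud \cite{gueritaud}. Let $\Sigma$ be punctured, and let $\varphi$ be a pseudo-Anosov map all of whose singularities are punctures. Give $\Sigma$ its flat structure, with $\varphi$ stretching the vertical direction. The \emph{veering edges} are the saddle connections between punctures which are diagonals of rectangles free of punctures. There is a path $\gamma_\varphi\colon G'\to\varphi G'$ through triangulations by veering edges, the \emph{Agol cycle}, which creates one edge from each $\varphi$-orbit. Each of its moves takes place in a maximal rectangle, which has one puncture in the interior of each side. The move replaces the diagonal joining the left and right sides by the diagonal joining the bottom and top.

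The two colours of veering edges are the two signs of the slope. Let $N_\pm(\varphi)$ be the number of $\varphi$-orbits of veering edges of positive, respectively negative, slope. Choose a path $\eta\colon G\to G'$, and let $\widetilde\varphi$ be the element determined by $\eta\cdot\gamma_\varphi\cdot\varphi(\eta)^{-1}$.

\begin{theorem}\label{thm:rademacher}
The function $\Rad$ is a homogeneous quasimorphism on $\widetilde{MC}(\Sigma)$ with defect at most $5F$. It satisfies
\[
\Rad(1,k)=k,\qquad k-5F\leq\Rad(\varphi,k)\leq k .
\]
For every pseudo-Anosov map $\varphi$ whose singularities are punctures,
\[
\Rad(\widetilde\varphi)=N_+(\varphi)-N_-(\varphi).
\]
\end{theorem}

\begin{proof}
The function $(\varphi,k)\mapsto k-5F/2$ has coboundary $2m-5F/2$, whose absolute value is at most $5F/2$. It is therefore a quasimorphism, and $\Rad$ is its homogenization. Homogenizing at most doubles the defect \cite[Lemma 2.58]{calegari}. The two displayed properties follow from $m(G,G,G)=0$ and $0\leq 2m\leq5F$.

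For the last statement, note that $\eta$ affects $k_n$ by a bounded amount, by \eqref{eq:reciprocity}. So we may take $G=G'$. By invariance,
\[
k_n=\sum_{j=0}^{n-1}S_{\varphi^nG}(\varphi^j\gamma_\varphi)=\sum_{j=1}^{n}S_{\varphi^jG}(\gamma_\varphi).
\]
It remains to show that for each move $W$ of $\gamma_\varphi$ and all large $j$, the sign $\eps_{\varphi^jG}(W)$ is the sign of the slope of the new edge.

Lift the maximal rectangle of $W$. Its punctures on the left, bottom, right and top sides are $a,b,c,d$ in the notation of Definition \ref{def:sign}. Choose an interior point whose horizontal coordinate is strictly between those of $b$ and $d$. As $j\to\infty$, the widths of the triangles of $\varphi^jG$ tend to zero, and the directions of their sides tend to the vertical. So for large $j$, a nearly vertical side passes close to the chosen point. This side cannot end in the rectangle, and so it crosses from bottom to top, passing between $b$ and $d$.

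If $bd$ has positive slope, this side crosses $bc$, $ac$ and $da$. Saddle connections in the completed universal cover which cross transversely meet only once, so their endpoints are linked on the circle. The side therefore separates $\{a,b\}$ from $\{c,d\}$, and the sign is $+1$. If $bd$ has negative slope, the side crosses $ab$, $ac$ and $cd$, and the sign is $-1$.
\end{proof}

On the once-punctured torus, $N_+$ and $N_-$ count the turns of the two kinds in one period of the axis in the Farey tree. Up to the convention for its sign, $\Rad(\widetilde\varphi)$ is then the classical Rademacher invariant of a hyperbolic matrix.

Now let $\varphi_1,\dots,\varphi_n$ be pseudo-Anosov maps whose singularities are punctures. Suppose that
\[
\varphi_1\cdots\varphi_n=[\psi_1,\psi_1']\cdots[\psi_h,\psi_h'],
\]
where $n\geq1$ and $2h+n\geq2$. A commutator of lifts does not depend on the choice of lifts. So there is a well-defined integer $N$ with
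\[
\widetilde\varphi_1\cdots\widetilde\varphi_n=[\widetilde\psi_1,\widetilde\psi_1']\cdots[\widetilde\psi_h,\widetilde\psi_h']\cdot(1,N).
\]
It is the value of $S$ on the closed path which spells the relation using the Agol cycles. Thus it is the relative form of the characteristic number \eqref{eq:count}.

\begin{corollary}\label{cor:mw}
In this situation,
\[
\Bigl|\,N-\sum_{j=1}^n\bigl(N_+(\varphi_j)-N_-(\varphi_j)\bigr)\Bigr|\leq 10\,(2g-2+r)(2h-2+n).
\]
\end{corollary}

\begin{proof}
Let $D$ be the defect of a homogeneous quasimorphism. Its absolute value on a commutator is at most $D$, and it is additive on commuting elements. For $h\geq1$, expanding the two sides of the relation gives the error $(n-1)D+(2h-1)D$. For $h=0$, move $\widetilde\varphi_n$ to the right side to get the error $(n-2)D$. Now apply Theorem \ref{thm:rademacher}, with $D\leq 5F=10(2g-2+r)$.
\end{proof}

\end{document}
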